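\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pq}{\mathcal{P}_q}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\lnoisy}{\succeq_{\mathsf{ln}}}
\newcommand{\degr}{\succeq_{\mathsf{deg}}}
\newcommand{\Ladd}{\mathcal{L}_{W_\delta}^{\mathsf{add}}}
\newcommand{\Dadd}{\mathcal{D}_{W_\delta}^{\mathsf{add}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dir}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\circm}{circ}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Domination by a Symmetric Channel:\\Short Proofs of the Makur--Polyanskiy Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
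\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
Makur and Polyanskiy characterized the less noisy preorder by $\chi^2$-divergence, gave two criteria for domination by a $q$-ary symmetric channel, and deduced a comparison of Dirichlet forms. We give short, self-contained proofs of all four theorems at full strength. The criterion for additive noise channels, originally proved with the L\"owner order and the Perron--Frobenius theorem, is reduced to the fact that two entries of a probability vector sum to at most one. The criterion for general channels follows from an exact test on column sums. Both directions of the $\chi^2$ characterization are read off one identity, and the comparison of Dirichlet forms becomes an application of the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

The data processing inequality says that further noise at the output of a channel can only bring output distributions closer together. A channel $V$ may, however, bring every pair of distributions closer than a channel $W$ does without being a post-processing of $W$. This weaker relation is the \textit{less noisy} preorder of K\"orner and Marton \cite{KM}. Makur and Polyanskiy \cite{MP} gave criteria for it when $W$ is a $q$-ary symmetric channel.

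This paper simplifies the proofs of their main results. Three short subsections fix the notation. Subsection \ref{sub:question} describes the earlier proofs and what replaces them, and section \ref{sec:main} states the theorems.

\subsection{Preliminaries}

Let $q\ge2$ and $[q]\triangleq\{0,\dots,q-1\}$. Probability mass functions (pmfs) on $[q]$ are row vectors. They form the simplex $\Pq$, and $\unif$ is the uniform pmf. We write $I$ and $J$ for the $q\times q$ identity and all-ones matrices, $\|\cdot\|$ for the Euclidean norm, and $\conv$ for the convex hull. Inequalities between matrices are entry-wise.

A \textit{channel} $W$ is a Markov kernel, which on finite alphabets is a row stochastic matrix. It maps an input distribution $P$ to $PW$. For probability measures $R,S$ with densities $r,s$ relative to a measure $\mu$, the Kullback--Leibler (KL) and $\chi^2$-divergences are:
\[
D(R\|S)\triangleq\int\Big(r\log\frac rs-r+s\Big)d\mu,
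\qquad
\chi^2(R\|S)\triangleq\int\frac{(r-s)^2}{s}\,d\mu .
\]
Logarithms are natural and $0\log0=0$. Both integrands are non-negative. They equal $+\infty$ where $s=0<r$, and $0$ where $r=s=0$.

Apart from basic integration theory and the Cauchy--Schwarz inequality, we use only three textbook facts about KL divergence on a finite alphabet \cite{PWbook}: it is jointly convex, it is lower semicontinuous, and $D(PV\|QV)\le D(P\|Q)$ for every channel $V$.

\subsection{Channel preorders}

\begin{definition}[Degradation and Less Noisy Preorders]
Let $W$ and $V$ be channels with a common input space. We write $W\degr V$ if $V=WA$ for some channel $A$. We write $W\lnoisy V$ if $D(PW\|QW)\ge D(PV\|QV)$ for all input distributions $P,Q$, where both sides may be infinite.
\end{definition}

This is the form of $\lnoisy$ used in \cite{MP}, on finite and general spaces alike. Its equivalence with the definition by mutual information goes back to \cite{KM}.

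\subsection{Symmetric channels and their properties}

Let $([q],\oplus)$ be any Abelian group with identity $0$. The \textit{additive noise channel} with noise pmf $v\in\Pq$ is the matrix $\circm(v)$ with $(i,j)$ entry $v_{-i\oplus j}$. Its row $0$ is $v$, and each of its rows and columns is a permutation of $v$.

For $\epsilon\in[0,1]$, the \textit{$q$-ary symmetric channel} is $W_\epsilon\triangleq\circm(w_\epsilon)$, where $w_\epsilon\triangleq\big(1-\epsilon,\frac{\epsilon}{q-1},\dots,\frac{\epsilon}{q-1}\big)$. For every choice of group, its rows are the $q$ cyclic shifts of $w_\epsilon$. We denote their convex hull by $\K_\epsilon$. When $0\le\delta\le\frac{q-1}{q}$, we have:
\begin{equation}\label{eq:W}
W_\delta=\lambda I+\beta J,\qquad \beta\triangleq\frac{\delta}{q-1},\qquad \lambda\triangleq1-q\beta\in[0,1].
\end{equation}

\subsection{Main question and motivation}\label{sub:question}

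Our question is: \textit{How much of the machinery in \cite{MP} do its main results need?} There are four such results, and we keep their numbering. Theorems \ref{thm:deg} and \ref{thm:add} are the criteria to which the title of \cite{MP} refers.

The longest proof is that of Theorem \ref{thm:add}. Its core is the relation $W_\delta\lnoisy W_\gamma$ for a particular $\gamma$. In \cite{MP}, van Dijk's concavity criterion \cite{vD} turns this relation into a L\"owner inequality, and then into an operator norm bound. The bound is reduced to point masses and proved by the Perron--Frobenius theorem, after locating the smallest entry of a product of three matrices and solving a quadratic inequality. We observe instead that $W_\gamma$ is $W_\delta$ with its diagonal and off-diagonal weights exchanged. Since $\chi^2$-divergence is monotone in the pairwise products of the weights of its second argument, the relation then follows from $Q_i+Q_j\le1$.

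The original proof of Theorem \ref{thm:deg} uses majorization to write $V$ as a mixture of $q^q$ extremal channels, and multiplies each by $W_\delta^{-1}$. Makur \cite[Proposition 1]{Makur} later treated rectangular $V$ with the threshold $\nu/(1-\nu+\frac{\nu}{q-1})$, which is weaker for square $V$ when $q\ge3$. As we recall it, his proof also inverts $W_\delta$. We keep the idea of inversion, and state its outcome as one exact test. This test gives the sharp threshold directly, and it also replaces the group majorization used for Theorem \ref{thm:add}.

The original proof of Theorem \ref{thm:chi} quotes two analytic results, each with its own treatment of infinite values: the local quadratic expansion of KL divergence, and an integral representation from \cite{CRS,PW}. The theorem has since been extended to operator convex $f$-divergences \cite{MZ}; see \cite{HT} for related quantum results. Here our saving is smaller. We dispense with the local expansion, and obtain both directions from one known identity \cite{NS}, which we prove in full.

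Finally, the original proof of Theorem \ref{thm:dir} uses the L\"owner--Heinz theorem and an inequality between eigenvalues and singular values. We replace both by Cauchy--Schwarz. No result of \cite{MP} is assumed below.

\section{Main results}\label{sec:main}

The theorems of this section are all due to Makur and Polyanskiy \cite[Theorems 1--4]{MP}. They answer four questions:
\begin{enumerate}
\item \textit{Does a quadratic divergence suffice to test $\lnoisy$?} \\ It does, by Theorem \ref{thm:chi}.
\item \textit{What does the smallest entry of a channel guarantee?} \\ It guarantees degradation from an explicit symmetric channel, by Theorem \ref{thm:deg}.
\item \textit{Does $\lnoisy$ reach beyond degradation for additive noise channels?} \\ It does for $q\ge3$, by Theorem \ref{thm:add}.
\item \textit{What does domination say about the associated Markov chain?} \\ It bounds the Dirichlet form from below, by Theorem \ref{thm:dir}.
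\end{enumerate}

\subsection{The less noisy preorder and $\chi^2$-divergence}

\begin{theorem}[$\chi^2$ Characterization]\label{thm:chi}
Let $W$ and $V$ be Markov kernels from one measurable space to two arbitrary measurable spaces. Then $W\lnoisy V$ if and only if all input distributions $P,Q$ satisfy:
\[
\chi^2(PW\|QW)\ge\chi^2(PV\|QV).
\]
\end{theorem}

\subsection{Domination of general channels}

\begin{theorem}[Minimum Entry Criterion]\label{thm:deg}
If $V$ is a $q\times q$ channel with smallest entry $\nu$, then:
\[
0\le\delta\le\frac{\nu}{1-(q-1)\nu+\frac{\nu}{q-1}}\quad\Longrightarrow\quad W_\delta\degr V .
\]
\end{theorem}

\subsection{Domination of additive noise channels}

The noise pmfs dominated by $W_\delta$ in the two senses form the regions:
\[
\Dadd\triangleq\{v\in\Pq:W_\delta\degr\circm(v)\},\qquad
\Ladd\triangleq\{v\in\Pq:W_\delta\lnoisy\circm(v)\}.
\]

\begin{theorem}[Additive Noise Criterion]\label{thm:add}
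Let $0\le\delta\le\frac{q-1}{q}$ and $\gamma\triangleq(1-\delta)\big/\big(1-\delta+\frac{\delta}{(q-1)^2}\big)$. Then:
\[
\Dadd=\K_\delta\subseteq\conv(\K_\delta\cup\K_\gamma)\subseteq\Ladd\subseteq\{v\in\Pq:\|v-\unif\|\le\|w_\delta-\unif\|\}.
\]
The first inclusion is strict if $q\ge3$ and $0<\delta<\frac{q-1}{q}$. The set $\Ladd$ is closed, convex, and invariant under every translation $v\mapsto(v_{z\oplus j})_{j\in[q]}$ with $z\in[q]$.
\end{theorem}

\subsection{Domination of Dirichlet forms}

For a doubly stochastic $q\times q$ matrix $V$ and a column vector $f\in\R^q$, define:
\[
\Dir_V(f,f)\triangleq\frac1q f^T(I-V)f,\qquad
\Dir_{\mathsf{std}}(f,f)\triangleq\frac1q\sum_if_i^2-\Big(\frac1q\sum_if_i\Big)^2 .
\]

\begin{theorem}[Dirichlet Form Comparison]\label{thm:dir}
If $V$ is doubly stochastic, $0\le\delta\le\frac{q-1}{q}$, and $W_\delta\lnoisy V$, then every $f\in\R^q$ satisfies:
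\[
\Dir_V(f,f)\ge\frac{q\delta}{q-1}\,\Dir_{\mathsf{std}}(f,f).
\]
\end{theorem}

\subsection{Outline}

Section \ref{sec:regions} gives the exact test for degradation and the basic properties of the two regions. Sections \ref{sec:chi}, \ref{sec:add}, \ref{sec:deg}, and \ref{sec:dir} prove Theorems \ref{thm:chi}, \ref{thm:add}, \ref{thm:deg}, and \ref{thm:dir}, respectively.

\section{Degradation and less noisy domination regions}\label{sec:regions}

In this section, $0\le\delta\le\frac{q-1}{q}$, and $\beta,\lambda$ are as in \eqref{eq:W}.

\begin{lemma}[Column Sum Test]\label{lem:col}
A $q\times n$ channel $V$ satisfies $W_\delta\degr V$ if and only if $V\ge\beta JV$, that is, each entry of $V$ is at least $\beta$ times the sum of its column.
\end{lemma}

\begin{proof}
If $V=W_\delta A$ for a channel $A$, then $JV=JA$, and so $V-\beta JV=\lambda A\ge0$.

Conversely, suppose $V-\beta JV\ge0$. The rows of this matrix sum to $\lambda$. If $\lambda=0$, it vanishes, and $V=W_\delta V$. If $\lambda>0$, then $A=(V-\beta JV)/\lambda$ is a channel. Since $J^2=qJ$, it satisfies $JA=JV$, and therefore $W_\delta A=\lambda A+\beta JV=V$.
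\end{proof}

\begin{proposition}[Additive Regions]\label{prop:regions}
We have $\Dadd=\{v\in\Pq:\min_iv_i\ge\beta\}=\K_\delta$. The set $\Ladd$ is closed, convex, and translation invariant.
\end{proposition}

\begin{proof}
The columns of $\circm(v)$ sum to $1$, so Lemma \ref{lem:col} gives the first equality. The second holds because $\K_\delta=\{\lambda p+(\beta,\dots,\beta):p\in\Pq\}$ by \eqref{eq:W}.

For $\Ladd$ we argue as in \cite{MP}. For fixed $P,Q$, the function $v\mapsto D(P\circm(v)\|Q\circm(v))$ is convex and lower semicontinuous. It is translation invariant because translating $v$ permutes the columns of $\circm(v)$. By definition, $\Ladd$ is an intersection of sublevel sets of these functions.
\end{proof}

\section{Characterization of the less noisy preorder}\label{sec:chi}

We write KL divergence along a segment as a weighted integral of a monotone function whose values are scaled $\chi^2$-divergences. The whole segment gives one direction of Theorem \ref{thm:chi}, and a short initial piece gives the other.

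\begin{proof}[Proof of Theorem \ref{thm:chi}]
Fix $P,Q$. Put $Q_t=(Q+tP)/(1+t)$ for $0\le t<\infty$, and $Q_\infty=P$. Let $r,s\ge0$ be densities of $PW,QW$ relative to $\mu=PW+QW$, chosen so that $r+s=1$. Then $Q_tW$ has density $m_t=(s+tr)/(1+t)$, which is positive for $0<t<\infty$ and tends to $m_\infty=r$. For $0\le t<\infty$, define:
\[
k_W(t)\triangleq(1+t)\,\chi^2(PW\|Q_tW)=\int\frac{(r-s)^2}{s+tr}\,d\mu .
\]
This function is non-increasing. By monotone convergence, $k_W(t)\to k_W(0)=\chi^2(PW\|QW)$ as $t\downarrow0$, whether or not the limit is finite. For $0<t<\infty$, we have pointwise:
\[
\frac{d}{dt}\Big(s\log\frac{s}{m_t}-s+m_t\Big)
=\frac{r-s}{(1+t)^2}\cdot\frac{m_t-s}{m_t}
=\frac{t}{(1+t)^2}\cdot\frac{(r-s)^2}{s+tr}.
\]
The function being differentiated vanishes at $t=0$ and is continuous from $[0,\infty]$ to $[0,\infty]$. Integrating in $t$ and in $\mu$, Tonelli's theorem gives:
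\begin{equation}\label{eq:int}
D(QW\|Q_TW)=\int_0^T\frac{t}{(1+t)^2}\,k_W(t)\,dt,\qquad 0<T\le\infty .
\end{equation}
All of this applies equally to $V$.

If the $\chi^2$ inequality holds for all pairs of inputs, then $k_W\ge k_V$. Taking $T=\infty$ in \eqref{eq:int} gives $D(QW\|PW)\ge D(QV\|PV)$. As $P,Q$ were arbitrary, $W\lnoisy V$.

Conversely, suppose $W\lnoisy V$. For $0<T<\infty$, let $c=\int_0^Tt(1+t)^{-2}dt\in(0,\infty)$. Then \eqref{eq:int} and monotonicity give:
\[
c\,k_V(T)\le D(QV\|Q_TV)\le D(QW\|Q_TW)\le c\,k_W(0).
\]
Cancelling $c$ and letting $T\downarrow0$ yields $k_V(0)\le k_W(0)$, which is the $\chi^2$ inequality.
\end{proof}

Up to a change of variable, \eqref{eq:int} is an identity of Nishiyama and Sason \cite[Theorem 1]{NS}, who trace it to Audenaert \cite{Aud} and also use it to study KL divergence near $T=0$. Our use of the case $T=\infty$ is the same as in \cite{MP}.

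\section{Less noisy domination over additive noise channels}\label{sec:add}

\subsection{A formula in pairwise products}

The next lemma is the classical variational formula for $\chi^2$-divergence that underlies the Hammersley--Chapman--Robbins bound (see \cite{PWbook}), with the variance written as a sum over pairs.\footnote{In electrical terms, we use Rayleigh monotonicity \cite{DS} on the complete graph with conductances $x_ix_j$. Variance comparisons have also been used to prove less noisy relations between quantum channels; see \cite{Hirche} and the work of Zhu and Wang discussed there.}

\begin{lemma}[Pairwise Product Formula]\label{lem:pair}
Let $x\in\R^q$ have positive entries with sum $a$, and let $h\in\R^q$ have sum zero. Then:
\[
\frac1a\sum_i\frac{h_i^2}{x_i}=\max_{g\in\R^q}\Big\{2\sum_ih_ig_i-\sum_{i<j}x_ix_j(g_i-g_j)^2\Big\}.
\]
\end{lemma}

\begin{proof}
Adding a constant to $g$ changes neither sum on the right, so we may impose $\sum_ix_ig_i=0$. Since
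\[
\sum_{i<j}x_ix_j(g_i-g_j)^2=a\sum_ix_ig_i^2-\Big(\sum_ix_ig_i\Big)^2,
\]
the objective becomes $\sum_i(2h_ig_i-ax_ig_i^2)$. Its $i$th term has maximum $h_i^2/(ax_i)$, attained at $g_i=h_i/(ax_i)$. This choice of $g$ satisfies the constraint.
\end{proof}

\subsection{Exchanging the two weights}

Let $\delta,\gamma$ be as in Theorem \ref{thm:add}, and put:
\[
\theta\triangleq\frac{\delta}{(q-1)(1-\delta)}\in[0,1],\qquad a\triangleq1+(q-1)\theta,\qquad b\triangleq\theta+q-1 .
\]
Then $1-\delta=1/a$ and $\gamma=1/(1+\frac{\theta}{q-1})=(q-1)/b$, so that:
\begin{equation}\label{eq:swap}
aW_\delta=\theta J+(1-\theta)I,\qquad bW_\gamma=J-(1-\theta)I .
\end{equation}
The first matrix has $1$ on the diagonal and $\theta$ elsewhere. The second has $\theta$ on the diagonal and $1$ elsewhere.

\begin{proposition}[Exchanged Weights]\label{prop:swap}
$W_\delta\lnoisy W_\gamma$.
\end{proposition}

\begin{proof}
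For $\delta=0$, this is the data processing inequality. Let $\delta>0$ and $P,Q\in\Pq$. Put $x=aQW_\delta$, $y=bQW_\gamma$, and $h=(1-\theta)(P-Q)$. The vectors $x$ and $y$ are positive, with sums $a$ and $b$. By \eqref{eq:swap}, $(P-Q)W_\delta=h/a$ and $(P-Q)W_\gamma=-h/b$. Hence:
\begin{equation}\label{eq:two}
\chi^2(PW_\delta\|QW_\delta)=\frac1a\sum_i\frac{h_i^2}{x_i},\qquad
\chi^2(PW_\gamma\|QW_\gamma)=\frac1b\sum_i\frac{h_i^2}{y_i}.
\end{equation}
Also by \eqref{eq:swap}, $x_i=\theta+(1-\theta)Q_i$ and $y_j=1-(1-\theta)Q_j$. For $i\ne j$, this gives:
\[
y_j-x_i=(1-\theta)(1-Q_i-Q_j)\ge0 .
\]
Thus $x_i\le y_j$ and $x_j\le y_i$, and so $x_ix_j\le y_iy_j$. By Lemma \ref{lem:pair}, the first quantity in \eqref{eq:two} is at least the second. Now apply Theorem \ref{thm:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Proposition \ref{prop:regions} gives $\Dadd=\K_\delta$ and the stated properties of $\Ladd$.

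The first inclusion is trivial. If $q\ge3$ and $0<\delta<\frac{q-1}{q}$, then $0<\theta<1$ and $b-a=(q-2)(1-\theta)>0$. The entry $\theta/b$ of $w_\gamma$ is then smaller than $\theta/a=\beta$, so $w_\gamma\notin\K_\delta$, and the inclusion is strict.

The set $\Ladd$ contains $w_\delta$, and it contains $w_\gamma$ by Proposition \ref{prop:swap}. The translates of these two pmfs are the rows of $W_\delta$ and $W_\gamma$. Translation invariance and convexity therefore give the second inclusion.

For the third, let $v\in\Ladd$, and apply Theorem \ref{thm:chi} with $P$ the point mass at $0$ and $Q=\unif$, as in \cite{MP}:
\[
q\|v-\unif\|^2=\chi^2(v\|\unif)\le\chi^2(w_\delta\|\unif)=q\|w_\delta-\unif\|^2. \qedhere
\]
\end{proof}

Exchanging $P$ and $Q$ in this last step shows that $\gamma$ is best possible. This fact is not stated in \cite{MP}, and is not needed for the four theorems.

\begin{corollary}[Optimality of $\gamma$]
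For $0\le\delta\le\frac{q-1}{q}$ and $\epsilon\in[0,1]$, we have $W_\delta\lnoisy W_\epsilon$ if and only if $\delta\le\epsilon\le\gamma$.
\end{corollary}

\begin{proof}
If $\delta\le\epsilon\le\gamma$, then $w_\epsilon$ is a convex combination of $w_\delta$ and $w_\gamma$, and Theorem \ref{thm:add} applies. For the converse, we may assume $\delta>0$, because $\gamma=1$ otherwise. Theorem \ref{thm:chi} gives $\chi^2(\unif\|w_\epsilon)\le\chi^2(\unif\|w_\delta)<\infty$, so $0<\epsilon<1$. With $\rho=\frac{\epsilon}{(q-1)(1-\epsilon)}$, we compute:
\[
q^2\big(1+\chi^2(\unif\|w_\epsilon)\big)=\big(1+(q-1)\rho\big)\Big(1+\frac{q-1}{\rho}\Big)=1+(q-1)^2+(q-1)\Big(\rho+\frac1\rho\Big).
\]
Hence $\rho+1/\rho\le\theta+1/\theta$, that is, $\theta\le\rho\le1/\theta$. Since $\rho$ increases with $\epsilon$, and equals $\theta$ at $\delta$ and $1/\theta$ at $\gamma$, we get $\delta\le\epsilon\le\gamma$.
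\end{proof}

\section{Degradation over general channels}\label{sec:deg}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Every entry of $V$ lies between $\nu$ and $M\triangleq1-(q-1)\nu>0$. The hypothesis says that $\beta=\delta/(q-1)$ is at most $\nu/(\nu+(q-1)M)$. In particular $\beta\le1/q$, so Lemma \ref{lem:col} is applicable. Since $t\mapsto t/(t+(q-1)M)$ is increasing on $[0,\infty)$, all $i,j$ satisfy:
\[
\beta\sum_kV_{kj}\le\frac{V_{ij}}{V_{ij}+(q-1)M}\sum_kV_{kj}\le V_{ij}.
\]
By Lemma \ref{lem:col}, $W_\delta\degr V$.
\end{proof}

The lemma also recovers the tightness noted in \cite{MP}. Let one row of $V$ be $(\nu,M,\nu,\dots,\nu)$ and all others be $(M,\nu,\dots,\nu)$. The first column then fails the test for every $\delta\le\frac{q-1}{q}$ above the threshold.

\section{Less noisy domination and Dirichlet forms}\label{sec:dir}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Since $V$ is doubly stochastic, adding a constant to $f$ changes neither form. So assume $\sum_if_i=0$. Then $f^TW_\delta=\lambda f^T$, and $P=\unif+tf^T$ is a pmf for small $t>0$. Theorem \ref{thm:chi} with $Q=\unif$ gives:
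\[
qt^2\|f^TV\|^2=\chi^2(PV\|\unif)\le\chi^2(PW_\delta\|\unif)=qt^2\lambda^2\|f\|^2 .
\]
As $\lambda\ge0$, the Cauchy--Schwarz inequality yields $f^TVf\le\|f^TV\|\,\|f\|\le\lambda\|f\|^2$. Therefore:
\[
\Dir_V(f,f)\ge(1-\lambda)\frac{\|f\|^2}{q}=\frac{q\delta}{q-1}\,\Dir_{\mathsf{std}}(f,f). \qedhere
\]
\end{proof}

\section{Conclusion}

The main theorems of \cite{MP} need no majorization, L\"owner order, or spectral theory. Degradation from $W_\delta$ is a comparison of entries with column sums. The further domination available under $\lnoisy$ comes from exchanging the two weights of $W_\delta$, which cannot decrease any pairwise product of unnormalized output probabilities. The exchanged channel $W_\gamma$ is exactly the last symmetric channel that $W_\delta$ dominates.

\end{document}
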